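# Time-Optimal Interaction Shortcuts in Anisotropic Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the scattering length alone is enough to drive exact shortcuts to adiabaticity for a Thomas–Fermi condensate in any anisotropic harmonic trap. The ramps are smooth and purely repulsive. Any change of the coupling, however large, can be completed in any time exceeding half a period of the weakest trap axis. We determine the minimal duration up to a universal constant for all traps and all couplings. For sufficiently anisotropic traps we find it exactly: it is $\arccos[(g_i/g_f)^{1/5}]/\omega_{\min}$ for $g_f>g_i$. For the full Gross–Pitaevskii equation, we prove that the fidelity of these ramps tends to one in the Thomas–Fermi limit, and that no repulsive ramp can remove the excess energy faster than this time. We also give a closed-form two-pulse protocol and the maximal power of a frictionless isentropic engine.

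## I. Introduction

Feshbach resonances allow the interaction strength of a Bose–Einstein condensate (BEC) to be changed during an experiment [1], but a fast change leaves the cloud oscillating. Shortcuts to adiabaticity (STAs) avoid this by shaping the control so that the oscillations cancel at the final time [2].

Most STAs for condensates rest on the scaling solutions of Refs. [3,4]. With one control per scaling parameter, the equations of motion can be solved for the controls. This gives trap ramps [5,6], their time-optimal versions [7], and exact Thomas–Fermi (TF) interaction ramps in isotropic traps [8]. Interaction ramps have also been designed variationally for solitons [9], quasi-one-dimensional gases [10], dipolar gases [11] and droplets [12].

In an anisotropic trap this inversion fails, because one function $g(t)$ has to bring up to three radii to rest. Mishra, Busch and Fogarty [13] developed approximate anisotropic STAs for all interaction regimes. Their trap ramps use three independent controls. Their scaling-based interaction ramp performed worse than a linear ramp, and they obtained better results in the TF regime from a variational ansatz with a fixed aspect ratio. Scaling equations for the crossover regime have since been developed further [14], and a common waveform has been used to refocus several linear modes of a single atom [15]. To our knowledge, neither an exact interaction shortcut nor its minimal duration is known for an anisotropic condensate.

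Here we solve this problem in the TF limit, with the interaction kept repulsive throughout. This restriction matters, since attractive intervals trigger a modulational instability [8]. The main idea is to let the aspect ratio change strongly. When one radius is much smaller than the others, a weak interaction pulse acts on that radius only, so a single control can address the axes one at a time.

Section II introduces the scaling equations. Section III presents the shortcuts, their minimal duration and their accuracy in the full mean-field dynamics. Section IV applies them to the engine of Refs. [13,16], and Sec. V concludes. The proofs are in the appendices. All results are analytical.

## II. Scaling Approach

In oscillator units, with $\int|\Psi|^2=1$, the Gross–Pitaevskii equation (GPE) is

$$
i\partial_t\Psi=\Big[-\tfrac12\nabla^2+\tfrac12\sum_\sigma\omega_\sigma^2r_\sigma^2+g(t)|\Psi|^2\Big]\Psi ,\qquad \sigma\in\{x,y,z\}.
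\tag{1}
$$

Without quantum pressure, it has exact solutions with density proportional to $(1-\sum_\sigma r_\sigma^2/R_\sigma^2)_+$ and velocity $\dot R_\sigma r_\sigma/R_\sigma$. The radii obey [3,4]

$$
\ddot R_\sigma+\omega_\sigma^2R_\sigma=\frac{u(t)}{R_\sigma},\qquad u=\frac{15\,g}{4\pi R_xR_yR_z}.
\tag{2}
$$

We take $u$ as the control and recover $g(t)$ from the second relation. The axes are then coupled only through their common $u(t)$.

The equilibria are $R_\sigma=\sqrt u/\omega_\sigma$. A ramp from $g_i$ to $g_f$ must therefore multiply every radius by

$$
\gamma=(g_f/g_i)^{1/5}.
$$

Axes with equal frequencies move identically, so we keep only the distinct frequencies $\omega_1<\dots<\omega_m$, where $m\le3$. For $m\ge2$, a fixed aspect ratio $R_j=b(t)/\omega_j$ solves Eq. (2) only if $\ddot b=0$. An exact shortcut must therefore deform the cloud.

Equation (2) is invariant under time reversal and under

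$$
R\to\Lambda R,\qquad u\to\Lambda^2u,\qquad g\to\Lambda^5g .
\tag{3}
$$

The TF limit is $\Lambda\to\infty$.

For $u\ge0$, each radius satisfies $\ddot R+\omega^2R\ge0$. Multiplying by $\sin\omega t$ and integrating gives, for $\omega T\le\pi$,

$$
R(0)\ \ge\ R(T)\cos\omega T-\dot R(T)\,\frac{\sin\omega T}{\omega}.
\tag{4}
$$

## III. Shortcuts to Adiabaticity

### A. Interaction Ramps

By an *exact shortcut* we mean a smooth control $u(t)>0$, constant near both ends, that carries Eq. (2) from one equilibrium to the other. Let $T_{\min}(\gamma)$ be the infimum of the durations of exact shortcuts. By time reversal we may take $\gamma>1$. Define

$$
T_*=\frac{\arccos(1/\gamma)}{\omega_1},\qquad
\Theta=\max_{1\le l\le m}\Big(\frac{\Delta}{\omega_1^2\cdots\omega_l^2}\Big)^{1/(2l)},\qquad \Delta=\min(1,\ln\gamma).
$$

**Result 1.** *Exact shortcuts exist for every trap and every $\gamma>1$, and the following hold.*

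*(a) $T_*\le T_{\min}\le\pi/\omega_1$.*

*(b) $T_{\min}=T_*$ if $m=1$, or if*

$$
\omega_2T_*>\pi+\arctan\Big(\frac{\omega_2}{\omega_1}\sqrt{\gamma^2-1}\Big).
\tag{5}
$$

*In particular, $\omega_2T_*\ge3\pi/2$ is sufficient.*

*(c) $\Theta/6\le T_{\min}\le C\,\Theta$, where $C$ depends neither on the trap nor on $\gamma$.*

Parts (a) and (b) are proved in Appendix A, and part (c) in Appendix B.

The construction uses short pulses, or kicks, $u=\kappa\,\delta(t-t_0)$. A kick changes each velocity by $\kappa/R_j$. If one radius is of order $\epsilon$, a kick of order $\epsilon$ sets its velocity while changing the others only by $O(\epsilon)$.

For (a), we switch the interaction off and let the cloud fall inwards. Each axis is stopped as it approaches zero width. It is relaunched a quarter of its own period before the end, so that it comes to rest at the target radius.

For (b), an initial kick sends the softest axis directly to its target. The stiffer axes are stopped and relaunched in the meantime, and Eq. (5) is the condition that they have time for this. In that case the additional axes cost no time at all. For a fivefold increase of $g$, any trap with $\omega_2/\omega_1\ge6.3$ has $T_{\min}\approx0.76/\omega_1$.

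Part (c) shows that anisotropy does cost time for small ramps. As $\gamma\to1$ in a fixed trap, $T_{\min}$ scales as $\Delta^{1/2}$ in isotropic traps, $\Delta^{1/4}$ in axially symmetric traps and $\Delta^{1/6}$ in triaxial traps.

### B. Two-Pulse Ramps

For cigar- and pancake-shaped traps ($m=2$) there is also an explicit protocol that does not squeeze any axis towards zero. Scale the initial value of $u$ to one. Apply a kick $\kappa_1$ at $t=0$ and a kick $\kappa_2$ at $t=T-\tau$, with $g=0$ otherwise, and switch to $g_f$ at $t=T$. With $c_j=\cos\omega_jT$ and $S_j=\sin(\omega_jT)/\omega_j$, the parameters are

$$
\kappa_1=\frac{S_1-S_2}{c_1-c_2},\qquad \kappa_2=\gamma D,\qquad D=\frac{c_1S_2-c_2S_1}{c_1-c_2},
\tag{6}
$$

$$
\gamma=c_j+\kappa_1\omega_j^2S_j+D\,\omega_j\tan\omega_j\tau\qquad(j=1,2).
\tag{7}
$$

The two equations (7) fix $\tau$ and $\gamma$ for given $T$. Appendix C shows that for $\omega_2<3\omega_1$ this protocol realizes every $\gamma>1$ with $T<2\pi/(\omega_1+\omega_2)$. It can be smoothed into an exact shortcut at an arbitrarily small cost in time.

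For example, take $\omega_2=2\omega_1$ and $T=\pi/(2\omega_1)$. Then $\gamma=1+\tan\omega_1\tau$, where $\tan\omega_1\tau$ is the real root of $z^3+2z^2+3z=2$. This gives $\gamma\approx1.48$, a sevenfold increase of $g$ in a quarter of the longest trap period.

### C. Anisotropic Trap Changes

The construction in (a) sets each final radius independently, so it can also change the geometry. Suppose the initial and final traps are both triaxial, or both have two distinct frequencies and the same symmetry axis. Then one sudden switch of the trap and one repulsive interaction ramp connect their equilibria exactly. Any duration above $\pi/\omega_1$ suffices, where $\omega_1$ is the lowest frequency of whichever trap is used for the main part of the ramp. One shaped control thus replaces the three of Ref. [13], and the trap is never inverted.

### D. Fidelity and Speed Limit

We now restore the quantum pressure. Let $\mathcal F=|\langle\Psi_{\rm tar}|\Psi(T)\rangle|^2$, where $\Psi_{\rm tar}$ is the true final ground state of Eq. (1), with energy $E_{\rm tar}$.

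**Result 2.** *Take a solution of Eq. (2) that starts and ends in equilibrium, with smooth $u>0$ and piecewise continuous $\omega_\sigma^2(t)$. Evolve the true initial ground state under Eq. (1) with coupling $\Lambda^5g(t)$. Then, as $\Lambda\to\infty$,*

$$
\mathcal F\to1,\qquad E(T)-E_{\rm tar}=O(\Lambda^{-2}\ln\Lambda).
$$

The energy itself grows as $\Lambda^2$, while the excess energy vanishes even on the scale of one trap quantum. The next result shows that ramps which abandon self-similarity cannot beat $T_*$.

**Result 3.** *In a fixed trap, consider any family of ramps $g_\Lambda(t)\ge0$ of duration at most $T$ between the couplings $\Lambda^5g_i$ and $\Lambda^5g_f$. Suppose the initial and final states of Eq. (1) have energies within $o(\Lambda^2)$ of the respective ground-state energies. Then $T\ge T_*$, where $T_*$ is evaluated at $\max(\gamma,1/\gamma)$.*

Both results are proved in Appendix D. Under condition (5), they identify $T_*$ as the exact speed limit of the full GPE in the TF limit.

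## IV. Application: Isentropic Engine

The engine of Refs. [13,16] alternates trap strokes between two traps, labelled $l$ and $h$, with interaction strokes between $g_l$ and $g_h$. We call a cycle frictionless if every stroke ends with excess energy $o(\Lambda^2)$.

The TF energy is $\frac5{14}(15g\bar\omega^3/4\pi)^{2/5}$, where $\bar\omega$ is the geometric mean frequency. To leading order, a frictionless cycle therefore has the adiabatic efficiency $1-(\bar\omega_l/\bar\omega_h)^{6/5}$ and delivers the work

$$
W=\frac5{14}\Big(\frac{15}{4\pi}\Big)^{2/5}\big(\bar\omega_h^{6/5}-\bar\omega_l^{6/5}\big)\big(g_h^{2/5}-g_l^{2/5}\big).
$$

If transient trap inversion is allowed, the trap strokes can be made arbitrarily short by prescribing $R_\sigma(t)$ and solving Eq. (2) for $\omega_\sigma^2(t)$ [6,13]. The interaction strokes then limit the power. Let $P_{\max}$ be the supremum of the power over frictionless cycles with $g\ge0$, to leading order in $\Lambda$. Results 1–3 give

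$$
\frac{W}{\pi\,(1/\omega_{1,l}+1/\omega_{1,h})}\ \le\ P_{\max}\ \le\ \frac{W}{\arccos[(g_l/g_h)^{1/5}]\,(1/\omega_{1,l}+1/\omega_{1,h})}.
$$

The upper bound is an equality when both traps satisfy Eq. (5). Any fixed number of consecutive cycles is again a solution of the kind covered by Result 2, so the fidelity still tends to one.

## V. Conclusion

A single repulsive interaction ramp gives exact shortcuts for a TF condensate in every harmonic trap. Its minimal duration is known up to a universal constant in general, and exactly under condition (5). This replaces the approximate anisotropic interaction ramps of Ref. [13] by ramps that provably reach unit fidelity in the TF limit.

The results have three limitations. They do not cover weak or intermediate coupling. The ramps that approach $T_*$ use strong pulses and strong compression, so the value of $\Lambda$ needed in Result 2 depends on the ramp. Finally, Result 1(c) concerns Eq. (2), and the exact value of $T_{\min}$ remains open when condition (5) fails.

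## Appendix A: Construction of the Exact Ramps

A state is $X=(R_j,\dot R_j)_{j\le m}$ with all $R_j>0$. Write $X\to_TY$ if there is a sequence of solutions of Eq. (2), with piecewise continuous $u\ge0$, whose initial states, final states and durations converge to $X$, $Y$ and $T$. This relation is closed under limits.

By continuous dependence on the data, the relation can be extended at either end by any solution with positive radii. It can therefore also be extended by the following two limits of solutions.

*Kicks.* Applying $u=\kappa/s$ for a time $s\to0$ leaves $R_j$ unchanged and adds $\kappa/R_j$ to $\dot R_j$.

*Reflected flights.* For constant $u=u_0\to0^+$, the solution with data $(r,v)$ tends to

$$
\big|r\cos\omega t+(v/\omega)\sin\omega t\big|,
$$

together with its derivative, at all times where this expression is nonzero.

To verify this, note that $\frac12\dot R^2+\frac12\omega^2R^2-u_0\ln R$ is conserved and tends to some $e>0$. Outside a thin layer $R<d$, the force $u_0/R$ vanishes uniformly. The axis leaves the layer with the speed at which it entered. The turning point $R_*$ satisfies $u_0\ln(1/R_*)\to e$. For $\sqrt{R_*}<R<d$ we have $\dot R^2\ge e/2$, and for $R<\sqrt{R_*}$ the acceleration diverges while the speed stays bounded. The time spent in the layer is therefore $O(d)+o(1)$, which proves the claim.

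Below, a *free flight* is a solution of $\ddot R+\omega^2R=0$.

**Lemma 1.** *Let $0<\alpha_n<\dots<\alpha_1\le\beta_1<\dots<\beta_n<T$. Suppose that $n$ of the axes, labelled $i=1,\dots,n$, behave as follows. Axis $i$ follows a positive free flight that reaches zero at $\alpha_i$, stays at zero until $\beta_i$, and then follows a positive free flight starting from zero. Suppose the remaining axes follow reflected flights and are nonzero at $0$, $T$ and all $\alpha_i,\beta_i$. Then $X(0)\to_TX(T)$.*

*Proof.* We use induction on $n$. The case $n=0$ is a reflected flight.

For $n\ge1$, restrict to $[\alpha_n,\beta_n]$ and replace axis $n$ by the reflected flight $\epsilon|\cos(\omega_nt+\theta)|$. Choose $\theta$ so that this is nonzero at all $\alpha_i,\beta_i$. By the induction hypothesis, the resulting states at $\alpha_n$ and $\beta_n$ are related.

Let $v>0$ be the required outgoing speed of axis $n$. At $\beta_n$, append a kick of strength $vR_n(\beta_n)=O(\epsilon)$. Axis $n$ then has radius $O(\epsilon)$ and velocity $v+O(\epsilon)$. The other radii are positive and independent of $\epsilon$, so their velocities change by $O(\epsilon)$. A reflected flight up to time $T$ therefore ends at $X(T)+O(\epsilon)$.

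Apply the same construction backwards from $\alpha_n$, and let $\epsilon\to0$. ∎

**Lemma 2.** *If $X_i$ and $X_f$ are equilibria and $X_i\to_TX_f$, then exact shortcuts exist for every duration greater than $T$.*

*Proof.* We use the standard linear test [17]. Linearizing at an equilibrium gives

$$
\delta\ddot R_j+2\omega_j^2\,\delta R_j=\delta u/R_j .
$$

The $2m$ functions $\cos\sqrt2\omega_jt$ and $\sin\sqrt2\omega_jt$ are linearly independent on every interval. Smooth perturbations $\delta u$ supported inside any short interval therefore produce all final values of $(\delta R_j,\delta\dot R_j)$. By the inverse function theorem, every state in a neighborhood of the equilibrium can be reached from it, and steered to it, within that interval with $u>0$.

Choose an approximating solution whose end points lie in these neighborhoods of $X_i$ and $X_f$. Replace its control by a smooth positive one that is close in $L^1$ and takes the equilibrium values near its ends. The end points remain in the neighborhoods. Add the two short corrections, and wait at $X_f$ for any remaining time. ∎

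*Proof of Result 1(a).* The lower bound follows from Eq. (4) with $\dot R(T)=0$.

For the upper bound, set $T=\pi/\omega_1$, $\alpha_j=\pi/(2\omega_j)$ and $\beta_j=T-\alpha_j$. Use the free flights $R_j(0)\cos\omega_jt$ and $R_j(T)\cos\omega_j(T-t)$. The intervals $[\alpha_j,\beta_j]$ are strictly nested, so Lemmas 1 and 2 apply.

The end radii were arbitrary. Performing each short correction of Lemma 2 in its own trap therefore also proves the statement in Sec. III C. ∎

*Proof of Result 1(b).* Scale the initial value of $u$ to one and write $\lambda_j=\omega_jR_j$. An initial kick $\kappa$ gives

$$
\lambda_j=\cos\omega_jt+\kappa\omega_j\sin\omega_jt .
\tag{A1}
$$

For $\kappa=\sqrt{\gamma^2-1}/\omega_1$ we obtain $\lambda_1=\gamma\cos\omega_1(T_*-t)$, which comes to rest at the target at time $T_*$.

Each axis $j\ge2$ first vanishes at

$$
\alpha_j=\frac{\pi/2+\arctan\kappa\omega_j}{\omega_j},
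\tag{A2}
$$

which is strictly decreasing in $\omega_j$. It must be relaunched at $\beta_j=T_*-\pi/(2\omega_j)$, which is strictly increasing in $\omega_j$. Condition (5) states that $\alpha_2<\beta_2$. The intervals are therefore nested, and Lemmas 1 and 2 give $T_{\min}\le T_*$. ∎

## Appendix B: Derivation of the Minimal-Time Law

Set $s=t/T$ and $k_j=\omega_j^2T^2$. All axes then solve the same problem,

$$
\lambda''=k\,(u/\lambda-\lambda),\qquad\lambda(0)=1,\quad\lambda'(0)=0,
$$

at different values of the parameter $k$. A shortcut requires $\lambda(1;k_j)=\gamma$ and $\lambda'(1;k_j)=0$ for all $j$.

*Lower bound.* We show that for each $l\le m$,

$$
\Delta\le\tfrac32\prod_{j\le l}(20k_j).
\tag{B1}
$$

This implies $T\ge\Theta/\sqrt{30}$. The inequality is trivial if $k_1\ge1/20$, so assume $k_1<1/20$.

Applying Eq. (4) up to the time at which $\lambda_1$ is largest gives $\lambda_1<2$, and in particular $\gamma<2$. Multiplying the equation by $\lambda_1/k_1$ and integrating gives

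$$
\int_0^1u\,ds=\int_0^1\big(\lambda_1^2-\lambda_1'^2/k_1\big)\,ds\le4 .
$$

For complex $|k|\le1/20$, consider the map

$$
\lambda\mapsto1+k\int_0^s(s-s')\,(u/\lambda-\lambda)\,ds' .
$$

It preserves the set $\sup|\lambda-1|\le\frac12$ and has Lipschitz constant at most $17/20$ there. Hence $\lambda(1;k)-\gamma$ is analytic in this disk and bounded by $3/2$. It equals $1-\gamma$ at $k=0$ and vanishes at every $k_j$ in the disk. Jensen's inequality gives

$$
\gamma-1\le\tfrac32\prod_{k_j<1/20}(20k_j).
$$

Removing factors smaller than one, or adding factors at least equal to one, yields Eq. (B1).

*Local construction.* We claim that there are universal constants $\tau_0,k_*,c_*\in(0,1)$ with the following property. If $k_1,\dots,k_l\le k_*$ and $\ln\gamma\le c_*k_1\cdots k_l$, then the first $l$ axes can be brought to rest at their targets by a control that is positive up to $s=1-\tau_0$ and zero afterwards.

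The function $h=(\lambda-1)/k$ solves

$$
h''=\frac{u}{1+kh}-1-kh
$$

and is analytic in $k$ near zero. Take $u=1+p(s)$ on $[0,1-\tau_0]$ and $u=0$ afterwards, where $p$ is a polynomial of degree below $2l$. Let $G$ be the vector of the $2l$ divided differences of $h(1;\cdot)$ and $h'(1;\cdot)$ on the nodes $k_1,\dots,k_r$, for $r=1,\dots,l$.

The map $G$ and its derivative in $p$ are continuous in all arguments, including at coinciding nodes. Also, $G=0$ when $p=0$ and $\tau_0=0$. There the linearized equation is $\delta h''+2k\,\delta h=p$.

When all nodes vanish, the divided differences become Taylor coefficients in $k$. For the linearized equation these are nonzero multiples of the moments

$$
\int_0^1p(s)(1-s)^n\,ds,\qquad n=0,\dots,2l-1 .
$$

The derivative of $G$ in $p$ is therefore invertible. By the implicit function theorem, for a small fixed $\tau_0$ and all sufficiently small nodes, $G$ covers a fixed ball around zero with $|p|<1$ and $\lambda>0$.

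The required values are $h(1;k_j)=(\gamma-1)/k_j$ and $h'(1;k_j)=0$. Their divided differences are $\pm(\gamma-1)/(k_1\cdots k_r)$ and zero. These lie in the ball when $c_*$ is small, which proves the claim.

*Upper bound.* If $\gamma\ge e$, then $\Theta\ge1/\omega_1$ and Result 1(a) suffices. Assume therefore that $\Delta=\ln\gamma$.

Set $K=2\pi/\tau_0$ and $M=(K/\sqrt{k_*})^4$. Since there are at most three frequencies, we can choose $T\in[\Theta/M,\Theta]$ such that no $\omega_jT$ lies in $(\sqrt{k_*},K)$. Let $l$ be the number of axes with $k_j\le k_*$. By Eq. (3) and concatenation, $T_{\min}(\gamma\gamma')\le T_{\min}(\gamma)+T_{\min}(\gamma')$.

- If $l=0$, Result 1(a) gives $T_{\min}\le\pi/\omega_1\le\Theta$.

- If $l=1$, set $\gamma_0=1/\cos\omega_1T$, so that $\ln\gamma_0\le k_1$. Expand by $\gamma\gamma_0$ and then compress by $\gamma_0$. Result 1(b) applies to both steps. The inequality $\arccos(1/\gamma')\le\sqrt{2\ln\gamma'}$ then gives $T_{\min}\le3\Theta$.

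- If $l\ge2$, the definition of $\Theta$ gives $\ln\gamma\le M^6k_1\cdots k_l$. Divide the ramp into $N=\lceil M^6/c_*\rceil$ steps of equal ratio and use the local construction for each. At most one axis remains, and the logarithmic barrier keeps its radius positive while $u>0$. During the final interval of length $\tau_0T\ge2\pi/\omega_3$, this axis reaches zero within a time $\pi/\omega_3$. It can then be relaunched a time $\pi/(2\omega_3)$ before the end. Lemma 1 with $n=1$ and Lemma 2 give $T_{\min}\le N\Theta$. ∎

## Appendix C: Derivation of the Two-Pulse Ramp

Let $f_j(t)$ be the function (A1) with $\kappa=\kappa_1$. After the second kick we need $\lambda_j=\gamma\cos\omega_j(T-t)$.

The kick condition requires $\lambda_j$ times the jump of $\dot\lambda_j$ to equal $\omega_j^2\kappa_2$. This product is the Wronskian of the two free flights, which equals $\gamma\omega_j^2(S_j-\kappa_1c_j)$. Imposing the condition for both axes gives Eq. (6). Continuity of $\lambda_j$ at $T-\tau$ gives Eq. (7).

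Now let $\nu=\omega_2/\omega_1<3$, $\theta_j=\omega_jT$ and $0<T<T_c=2\pi/(\omega_1+\omega_2)$. Then $c_1>c_2$ and $S_1>S_2$, so $\kappa_1>0$.

The numerator of $D$ vanishes at $T=0$ and has derivative $(\omega_2^2-\omega_1^2)S_1S_2$, so it first rises and then possibly falls. At $T_c$ it equals $c_1(S_2-S_1)$, which is positive because $\theta_1>\pi/2$ there. Hence $D>0$.

Next, with $A=\sin\frac{\theta_1}2\cos\frac{\theta_2}2$ and $B=\cos\frac{\theta_1}2\sin\frac{\theta_2}2$,

$$
(c_1-c_2)\,[f_1(T)-f_2(T)]=4(A-\nu B)(A-B/\nu).
$$

Both factors on the right are negative. This follows from convexity of the tangent when $\theta_2<\pi$, and from $A\le0<B$ otherwise. Thus $f_1(T)>f_2(T)$.

Since $\omega_2\tan\omega_2\tau-\omega_1\tan\omega_1\tau$ increases from $0$ to $\infty$ on $(0,\pi/2\omega_2)$, Eq. (7) has a unique solution $\tau$ in this interval. It depends continuously on $T$.

For small $T$ we have $\tau\simeq T/4$ and $\gamma\to1$, and all radii are positive. These properties persist as $T$ grows, for two reasons:

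- The equality $\tau=T$ would imply $\gamma c_1=\gamma c_2=1$, which is impossible.
- A zero of $f_j$ could enter $[0,T-\tau]$ only through the right end point. This would force $\gamma=0$, so the first zeros (A2) of both axes would coincide, which is also impossible.

Finally, $\gamma\ge f_1(T)\to\infty$ as $T\to T_c$. Every $\gamma>1$ is therefore attained, and Lemma 2 provides the smooth version.

## Appendix D: Derivation of the Gross–Pitaevskii Results

We work with the usual finite-energy solutions of Eq. (1). The first step is an energy estimate of the type used for semiclassical limits [18]. It does not control the phase well enough to give the fidelity, so a second step follows. Constants may depend on the ramp but not on $\Lambda$, and $\|\cdot\|$ is the $L^2$ norm.

*Scaling frame.* Set $\varepsilon=\Lambda^{-2}$, $L=\ln(1/\varepsilon)$, $y_\sigma=r_\sigma/(\Lambda R_\sigma)$, $a_\sigma=R_\sigma^{-2}$ and $b=u/2$. Write

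$$
\Psi=\Big(\frac{15}{8\pi\Lambda^3R_xR_yR_z}\Big)^{1/2}\exp\Big(i\sum_\sigma\frac{\dot R_\sigma r_\sigma^2}{2R_\sigma}-\frac i\varepsilon\int_0^tb\,dt'\Big)\,\phi(y,t).
$$

Using Eq. (2), the GPE becomes exactly

$$
i\partial_t\phi=-\frac\varepsilon2\sum_\sigma a_\sigma\partial_\sigma^2\phi+\frac b\varepsilon\big(|y|^2+|\phi|^2-1\big)\phi .
\tag{D1}
$$

Let $\rho=|\phi|^2$, $\rho_0=(1-|y|^2)_+$ and $w=(|y|^2-1)_+$, so that $\int\rho=\int\rho_0$. Define

$$
\mathcal E=\frac{\varepsilon^2}2\sum_\sigma a_\sigma\|\partial_\sigma\phi\|^2+b\Big(\frac12\|\rho-\rho_0\|^2+\int w\rho\Big).
$$

When the radii are in equilibrium, the physical energy is

$$
E=\frac{5b}{7\varepsilon}+\frac{15}{8\pi\varepsilon}\,\mathcal E .
\tag{D2}
$$

*Energy.* The normalized trial function proportional to $\rho_0/\sqrt{\rho_0+\varepsilon}$ has $\mathcal E=O(\varepsilon^2L)$. The same bound therefore holds for both ground states.

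Along Eq. (D1), $\mathcal E$ changes only through $\dot a_\sigma$ and $\dot b$. Hence $\dot{\mathcal E}\le C\mathcal E$, and $\mathcal E=O(\varepsilon^2L)$ throughout the ramp. By Eq. (D2), this proves the energy statement of Result 2.

With $\xi=(\rho-\rho_0)/\varepsilon$, we also obtain

$$
\|\nabla\phi\|^2+\|\xi\|^2\le CL,\qquad\int w\rho\le C\varepsilon^2L .
$$

Let $\mathcal B$ be the unit ball. Split its exterior at $w=\varepsilon^{2/3}$, and use the bound on $\|\xi\|$ in the inner shell and the bound on $\int w\rho$ beyond it. This gives $\int_{|y|>1}\rho\le C\varepsilon^{4/3}L$. For the current $J=\operatorname{Im}(\bar\phi\nabla\phi)$, it follows that

$$
\int_{|y|>1}\big(|\xi|+|J|\big)\le C\zeta,\qquad\zeta=\varepsilon^{1/3}L .
\tag{D3}
$$

*Sound equations.* Equation (D1) implies $\partial_t\xi=-\sum_\sigma a_\sigma\partial_\sigma J_\sigma$ and

$$
\partial_tJ=-b\rho_0\nabla\xi-\frac{b\varepsilon}2\nabla\xi^2-\frac b\varepsilon\rho\nabla w-\varepsilon\sum_\sigma a_\sigma\partial_\sigma\Big[\operatorname{Re}(\partial_\sigma\bar\phi\,\nabla\phi)-\tfrac14\partial_\sigma\nabla\rho\Big].
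$$

Let $a=\operatorname{diag}(a_\sigma)$. For a function $f$ and a vector field $Z$ supported in $|y|<2$, the bounds above give

$$
\frac d{dt}\int\xi f=\int J\cdot a\nabla f,\qquad
\frac d{dt}\int J\cdot Z=b\int\xi\,\nabla\!\cdot(\rho_0Z)+O\big(\zeta\|Z\|_{C^3}\big).
\tag{D4}
$$

*Polynomial modes.* Let $\Pi_n$ be the orthogonal projector in $L^2(\mathcal B)$ onto polynomials of degree at most $n$. The operator $\mathcal L=-\nabla\cdot\rho_0\nabla$ is symmetric and preserves this space. Its eigenfunctions are the hydrodynamic modes of Ref. [19]. Those of degree $d$ have eigenvalues $2d+2k(2d-2k+1)\ge2d$, where $0\le2k\le d$. Consequently,

$$
\|(1-\Pi_n)h\|^2\le\frac{\|\nabla h\|^2}{2n}\qquad\text{for }h\in H^1(\mathcal B).
\tag{D5}
$$

We also use Markov's inequality on the ball, $\|\nabla P\|_\infty\le n^2\|P\|_\infty$ for polynomials of degree at most $n$ [20]. It shows that $|P|\ge\|P\|_\infty/2$ on an interior ball whose radius and distance from the boundary are of order $n^{-2}$. Every fixed $C^k$ norm of $P$ is therefore bounded by a fixed power of $n$ times $(\int\rho_0P^2)^{1/2}$.

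Fix a time $t_1$ and a polynomial $P$ of degree at most $n$ with $\|P\|=1$. On $\mathcal B$, solve

$$
\partial_tf=-b\,\nabla\!\cdot(\rho_0Z),\qquad\partial_tZ=-a\nabla f,\qquad f(t_1)=P,\quad Z(t_1)=0 .
$$

This is a linear ordinary differential equation for polynomials $f$ and $Z$ of degrees at most $n$ and $n-1$. The quantity $\int_{\mathcal B}(f^2/b+\rho_0Z\cdot a^{-1}Z)$ changes only through $\dot a$ and $\dot b$, so it is bounded independently of $n$.

Extend $f$ and $Z$ to $|y|<2$ using a fixed linear extension operator that is bounded in $C^3$. In the time derivative of $\int(\xi f+J\cdot Z)$, the main terms of Eq. (D4) cancel inside $\mathcal B$. The exterior terms are controlled by Eq. (D3). Since $J(0)=0$, there is a fixed $q$ such that

$$
\int_{\mathcal B}\xi(t_1)P=\int_{\mathcal B}\xi(0)f(0)+O(\zeta n^q).
$$

To bound the remaining integral, write $f(0)=\text{const}+\mathcal LQ$, with $Q$ a polynomial of degree at most $n$ and $\|Q\|\le\|f(0)\|$. The constant contributes $O(\zeta)$, by $\int\xi=0$ and Eq. (D3). The initial ground state is stationary for frozen coefficients, so the second identity in Eq. (D4), with $Z=\nabla Q$, bounds the other contribution by $O(\zeta n^q)$. Uniformly in time, therefore,

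$$
\|\Pi_n\xi\|\le C\zeta n^q .
\tag{D6}
$$

*Fidelity.* For any smooth $\chi$ with compact support in $\mathcal B$, Eq. (D1) gives

$$
\frac d{dt}\int\chi\phi=-ib\int\xi\chi\phi+O(\varepsilon).
$$

By Eqs. (D5) and (D6),

$$
\Big|\int\xi\chi\phi\Big|\le\|\Pi_n\xi\|\,\|\chi\phi\|+\|\xi\|\,\|(1-\Pi_n)(\chi\phi)\|\le C_\chi\big(\zeta n^q+L/\sqrt n\big).
$$

Choosing $n=\lceil L^3\rceil$ makes the right-hand side tend to zero. Thus $\int\chi\,[\phi(T)-\phi(0)]\to0$.

Both ground states are positive, and their densities tend to $\rho_0$ in $L^1$. In the scaling frame they therefore converge to $\sqrt{\rho_0}$ in $L^2$. Approximating $\sqrt{\rho_0}$ by functions $\chi$ gives $\mathcal F\to1$, which completes the proof of Result 2. ∎

*Speed limit.* Let $\ell=\langle r_\sigma^2\rangle^{1/2}$ be the width along the softest axis. The standard variance identity for Eq. (1) is

$$
\frac{d^2\ell^2}{dt^2}=2\langle p_\sigma^2\rangle-2\omega_1^2\ell^2+g\int|\Psi|^4 .
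$$

The Cauchy–Schwarz inequality gives $\dot\ell^2\le\langle p_\sigma^2\rangle$. Hence $\ddot\ell+\omega_1^2\ell\ge0$ for every ramp with $g\ge0$. Equation (4) and its time reverse therefore hold for $\ell$.

By Eq. (D2), an excess energy $o(\Lambda^2)$ means that $\mathcal E\to0$ in the frame of the corresponding equilibrium. At both ends of the ramp, this implies $\langle p_\sigma^2\rangle=o(\Lambda^2)$ and $\ell/\Lambda\to R_\sigma/\sqrt7$. Thus $\dot\ell/\ell\to0$ at both ends, and the ratio of final to initial width tends to $\gamma$.

If $T<T_*$, then Eq. (4) and its time reverse give $\cos\omega_1T\le\min(\gamma,1/\gamma)$ in the limit. This contradicts $T<T_*$ and proves Result 3. ∎
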